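\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ball}{\mathbf{B}}
\newcommand{\EMPH}[1]{\emph{#1}}

\begin{document}

\title{Minor-free graphs are nearly as easy to cover as small metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le, Pham, Than, and Tran proved that three trees cover any $K_h$-minor-free graph with a stretch that depends only on $h$. They left open how the stretch changes with the number of trees. We show that, for $k$ and $t$ between a constant and $\log h/\log\log h$, one can obtain stretch $h^{O(1/k)}$ with $k$ trees, and stretch $O(t)$ with $h^{O(1/t)}$ trees. The second bound is optimal up to the constant in the exponent. We also determine, to the same accuracy, the best Assouad--Nagata control function in each dimension above an absolute constant. In particular, we obtain sparse covers whose padding and sparsity are both $O(\log h)$ up to an iterated logarithm, nearly settling a question of Filtser. All of these results come from one structural theorem: at any scale, an absolute constant number of colors splits the graph into pieces that are each covered by $h^{O(1)}$ small balls.
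\end{abstract}

\section{Introduction}

A \EMPH{tree cover} of a metric space is a family of edge-weighted trees, none of which shortens any distance. It has \EMPH{stretch} $t$ if each distance is preserved up to a factor of $t$ by at least one of the trees. Algorithms that use a tree cover pay for the number of trees in time or space, and for the stretch in accuracy. The basic problem is therefore the trade-off between these two quantities.

\paragraph{General metrics.} For $n$-point metrics this trade-off is known up to constants in the exponent. Stretch $O(t)$ is achievable with $O(tn^{1/t})$ trees~\cite{MN07}, and graphs of high girth show that $n^{\Omega(1/t)}$ trees are needed~\cite{BFN22}. For a constant number $k$ of trees, the optimal stretch is $n^{\Theta(1/k^2)}$, by the lower bound of Chen, Huang, Tan, and Xu~\cite{CHTX26} and the upper bound of Petruschka, Petruschka, and Tzalik~\cite{PPT26}.

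\paragraph{Minor-free graphs.} For $K_h$-minor-free graphs, the dependence on $n$ disappears. The sparse covers of Conroy and Filtser~\cite{CF25} give constant stretch with a number of trees polynomial in $h$. At the other extreme, Le, Pham, Than, and Tran~\cite{LPTT26} showed that three trees give a stretch $t_h$ that depends only on $h$, and two trees are not enough~\cite{CTX26}. Their constant $t_h$ is inherited from the bound on the Assouad--Nagata dimension due to Liu~\cite{Liu25} (see also Distel~\cite{Dis26}), and is not specified. They name the behavior of the stretch as a function of the number of trees as a distant goal. To our knowledge, no earlier result makes both the stretch and the number of trees subpolynomial in $h$ and independent of $n$.

Every metric on fewer than $h$ points is realized by a $K_h$-minor-free graph. The bounds for general metrics, with $h$ in place of $n$, are thus the most that one can hope for.

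\begin{question}\label{q:main}
Is a $K_h$-minor-free graph, of any size, harder to cover than a metric with $h^{O(1)}$ points?
\end{question}

We show that at any single scale it is hardly harder, and we deduce trade-offs for tree covers. Throughout the paper, $c$ is an arbitrary fixed positive integer and
\[
\lambda=\log^{(c)}h
\]
is the $c$-fold iterated logarithm. Hidden constants depend only on $c$. The reader may take $\lambda=\log\log h$.

\begin{theorem}\label{thm:trees}
There is a constant $k_0$ such that every edge-weighted $K_h$-minor-free graph has
\begin{enumerate}
\item[(a)] for each integer $k\ge k_0$, a tree cover with $k$ trees and stretch $O(k^2h^{O(1/k)}\lambda)$;
\item[(b)] for each $t\ge1$, a tree cover with stretch $O(t)$ and $O(t\log(2t)\,h^{1/t}\lambda)$ trees.
\end{enumerate}
\end{theorem}

For $k,t\le\log h/\log\log h$, these bounds are $h^{O(1/k)}$ and $h^{O(1/t)}$, so part (b) matches the girth bound. For example, $O(h^{0.01})$ trees give constant stretch, and $\tilde O(\log h)$ trees give stretch $O(\log h)$.

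\paragraph{Covers at a single scale.} Call a metric \EMPH{$(k,\beta)$-colorable} if, for every $r>0$, its points can be colored with $k$ colors so that every monochromatic $r$-component has diameter at most $\beta r$. In the language of Assouad--Nagata dimension, $r\mapsto\beta r$ is then a $(k-1)$-dimensional control function.

Such a metric has \EMPH{sparse covers} with padding $2\beta+2$ and sparsity $k$. To see this, take the $r$-neighborhoods of the monochromatic $2r$-components. They have diameter at most $(2\beta+2)r$, every ball of radius $r$ lies in one of them, and every point lies in at most $k$ of them.

General $n$-point metrics have sparse covers with (padding, sparsity) equal to $(O(t),O(tn^{1/t}))$~\cite{AP90}. For $K_h$-minor-free graphs, the known pairs include $(O(h^2),2^h)$~\cite{KLMN05}, $(O(h),O(h^2))$~\cite{Fil24}, and $(O(1),O(h^4))$~\cite{CF25}. Even for treewidth $w$, the known sparsity at constant padding was an unspecified polynomial in $w$~\cite{FFI+24}. Filtser~\cite{Fil24} asked whether $(O(\log h),O(\log h))$ is possible.

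\begin{theorem}\label{thm:color}
There is a constant $k_0$ such that every edge-weighted $K_h$-minor-free graph is
\begin{enumerate}
\item[(a)] $\bigl(k,\,O(kh^{O(1/k)}\lambda)\bigr)$-colorable for each integer $k\ge k_0$;
\item[(b)] $\bigl(O(th^{1/t}\lambda),\,O(t)\bigr)$-colorable for each $t\ge1$.
\end{enumerate}
\end{theorem}

Both exponents are optimal up to constant factors; see Section~\ref{sec:trees}. Taking $k$ or $t$ to be $\Theta(\log h)$ answers Filtser's question up to the factor $\lambda$, which may be placed on either parameter. As one application, the reduction of Jia et al.~\cite{JLN+05} now gives universal Steiner trees of stretch $O(\log^3h\cdot\log n)$ in the metric closure of a $K_h$-minor-free graph. The earlier bound was polynomial in $h$~\cite{Fil24}.

Both theorems follow from a reduction to small metrics, which is our main result.

\begin{theorem}\label{thm:main}
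Let $G$ be an edge-weighted $K_h$-minor-free graph, and let $r>0$. Then $G$ has a coloring with $p$ colors in which every monochromatic $r$-component is covered by $h^{O(1)}$ balls of radius $Lr$. One can take either $p=O(1)$ and $L=O(\lambda)$, or $p=O(\lambda)$ and $L=O(1)$.
\end{theorem}

\paragraph{What remains open.} Theorem~\ref{thm:trees}(a) is not known to be tight. The best lower bound for $k$ trees is $\Omega_k(h^{1/(k-1)^2})$~\cite{CHTX26}, and we do not close the gap between the exponents $1/k$ and $1/k^2$. The method of~\cite{PPT26} starts from a Ramsey tree cover, and minor-free graphs do not have such covers with bounds independent of $n$~\cite{BFN22}. We say nothing new for $k<k_0$, and we do not know whether the factor $\lambda$ is necessary.

\paragraph{Techniques.} We use the graph minor structure theorem, with the polynomial bounds of Gorsky, Seweryn, and Wiederrecht~\cite{GSW25}. Once a piece of the graph is close to $h^{O(1)}$ points, classical ball growing~\cite{AP90,LS93} finishes the job. The difficulty lies in the clique-sums. The proofs in~\cite{BBE+24,Liu25,Dis26} handle them by an induction that removes one vertex from the adhesion sets at a time, and loses in the radius at every step. We cannot afford a number of such losses that is polynomial in $h$.

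Our new ingredient is a localization lemma that avoids these losses. We record the steps of such an induction as \EMPH{levels} on the edges of the decomposition tree. Each vertex sees a decreasing sequence of levels as it looks farther along the tree, and nearby vertices see interleaved sequences. We then choose one value within the range of each sequence, consistently between neighbors of the same color. A symmetry-breaking step in the spirit of Cole and Vishkin~\cite{CV86} replaces the number of levels by its logarithm, and it can be repeated. The arguments for the surface and the vortices combine this lemma with standard tools, which we credit where they are used.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log x$ stands for $\max\{1,\log_2x\}$. Graphs are finite and have positive edge weights. The shortest-path metric of $G$ is $\delta_G$, or $\delta$ when the graph is clear. The input graph is connected. In its subgraphs, the distance between different components is infinite, as is the distance to the empty set. We write $\ball[x,r]$ for the closed ball. We may assume $h\ge5$. Trees in a tree cover may contain Steiner vertices.

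Two points are \EMPH{$r$-close} if their distance is at most $r$. Given a coloring, join every two $r$-close points of the same color. The connected components of the resulting graph are the \EMPH{$r$-components} of the coloring. A set is \EMPH{$(m,\rho)$-centered} if it is covered by at most $m$ balls of radius $\rho$.

\begin{definition}[Reducible Metric]
A metric is \EMPH{$(p,m,L)$-reducible} if, for every $r>0$, it has a $p$-coloring whose $r$-components are all $(m,Lr)$-centered.
\end{definition}

A $(k,1,L)$-reducible metric is $(k,2L)$-colorable. The next lemma composes two colorings.

\begin{lemma}[Pullback]\label{lem:pull}
Suppose that $(X,\delta)$ has a $p$-coloring with the following property. For every $r$-component $C$, there is a set $Y_C\subseteq X$ such that $(Y_C,\delta)$ is $(p',m,L')$-reducible and every point of $C$ is within distance $Lr$ of $Y_C$. Then $X$ has a $pp'$-coloring whose $r$-components are $\bigl(m,(L'(2L+1)+L)r\bigr)$-centered.
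\end{lemma}

\begin{proof}
Color each $Y_C$ at scale $r'=(2L+1)r$. For $v\in C$, let $\pi(v)$ be a nearest point of $Y_C$, and give $v$ the pair consisting of its old color and the color of $\pi(v)$. An $r$-component of the new coloring lies in a single set $C$. The map $\pi$ sends $r$-close points of $C$ to $r'$-close points, so it sends this component into one $r'$-component of $Y_C$. That component is $(m,L'r')$-centered, and $\pi$ moves points by at most $Lr$.
\end{proof}

In a tree decomposition $(T,(B_t)_{t\in V(T)})$, the \EMPH{adhesion set} of an edge $e=st$ of $T$ is $A_e=B_s\cap B_t$. The \EMPH{torso} of a bag $B_t$ is obtained from $G[B_t]$ by making $A_e$ a clique for every edge $e$ at $t$. We give each torso edge $xy$ the weight $\delta_G(x,y)$. A path that leaves $B_t$ returns through the same adhesion set, so the metric of the torso is the restriction of $\delta_G$ to $B_t$.

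\begin{definition}[Almost-Embeddable Graph]
A graph $H$ is \EMPH{$q$-almost-embeddable} if there is a set $A$ of at most $q$ \EMPH{apices} such that $H-A=H_0\cup H_1\cup\dots\cup H_b$, where $b\le q$ and the following hold.
\begin{enumerate}
\item $H_0$ is embedded in a surface of Euler genus at most $q$, and the \EMPH{vortices} $H_1,\dots,H_b$ are pairwise vertex-disjoint.
\item Each vortex $H_i$ has a closed disc in the surface. The interiors of these discs are disjoint from one another and from $H_0$. The boundary of the disc meets $H_0$ exactly in the vertices $x_1,\dots,x_s$ of $V(H_0)\cap V(H_i)$, in this cyclic order.
\item $H_i$ has a path decomposition $(Y_1,\dots,Y_s)$ with $x_j\in Y_j$ and $|Y_j|\le q$ for all $j$.
\end{enumerate}
\end{definition}

\begin{theorem}[Gorsky, Seweryn, and Wiederrecht~\cite{GSW25}]\label{thm:gsw}
There is $q=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition whose adhesion sets have at most $q$ vertices and whose torsos are $q$-almost-embeddable.
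\end{theorem}

We also use three known facts about embedded graphs.
\begin{enumerate}
\item[(F1)] Edge-weighted planar graphs are $(3,1,O(1))$-reducible~\cite{BBE+24,JL22}.
\item[(F2)] In any rooted spanning tree of a connected graph of Euler genus $g$, there are at most $2g$ paths starting at the root such that deleting their vertices leaves a planar graph. This follows from the tree--cotree decomposition~\cite{Epp03}; see also~\cite{DJM+20}.
\item[(F3)] An unweighted graph of Euler genus $g$ and radius $\rho$ has treewidth $O((g+1)\rho)$~\cite{Epp00,DMW17}.
\end{enumerate}

\section{Localizing to a Single Bag}

In this section we color a graph with a given tree decomposition so that each $r$-component stays close to one bag. We first solve a rounding problem that involves no distances, and then reduce the coloring problem to it.

\begin{definition}[Staircase]
A \EMPH{staircase} of height $W$ and length $L$ on a graph $\Gamma$ assigns to each vertex $v$ integers
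\[
W\ge f_0(v)\ge f_1(v)\ge\dots\ge f_L(v)\ge1
\]
such that $f_{i+1}(u)\le f_i(v)$ whenever $u$ and $v$ are adjacent and $0\le i<L$. A \EMPH{$p$-rounding} consists of a $p$-coloring of the vertices and integers $\theta(v)\in[f_L(v),f_0(v)]$, such that adjacent vertices of the same color have the same value of $\theta$. The pair $(p,L)$ \EMPH{rounds height $W$} if every staircase of height $W$ and length $L$, on every graph, has a $p$-rounding.
\end{definition}

This property is preserved if we increase $p$ or $L$, or decrease $W$.

\begin{lemma}[Rounding]\label{lem:round}
For each fixed $c\ge1$, height $W$ is rounded by a pair $(p,L)$ with $p=O(1)$ and $L=O(\log^{(c)}W)$. It is also rounded by a pair with $p=O(\log^{(c)}W)$ and $L=O(1)$.
\end{lemma}

\begin{proof}
We give two direct roundings and a step that reduces the height.

\paragraph{Direct roundings.} The pair $(W,0)$ rounds height $W$: let both $\theta(v)$ and the color of $v$ be $f_0(v)$.

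The pair $(2,W)$ also rounds height $W$. Let $\theta(v)$ be the largest $i\in[W]$ with $f_{i-1}(v)\ge i$; the value $i=1$ always qualifies. Clearly $\theta(v)\le f_0(v)$. If $\theta(v)<W$, then maximality gives $f_W(v)\le f_{\theta(v)}(v)\le\theta(v)$. If $\theta(v)=W$, then $f_W(v)\le\theta(v)$ holds trivially. Now let $u$ and $v$ be adjacent, with $\theta(u)=i\ge2$. Then $f_{i-2}(v)\ge f_{i-1}(u)\ge i$, so $\theta(v)\ge i-1$. Thus $\theta$ changes by at most one across an edge, and we color by its parity.

\paragraph{Reducing the height.} Let $W'=\lfloor\log_2W\rfloor+1$. We claim that if $(p,L)$ rounds height $W'$, then $(3p,2L+2)$ rounds height $W$.

Define the \EMPH{rank} of $x\in[W]$ as $W'-\nu$, where $2^\nu$ is the largest power of two dividing $x$. Ranks lie in $[W']$. Between two integers of equal rank there is one of smaller rank, so every interval of integers has a unique element of minimum rank.

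Given a staircase $f$ of length $2L+2$, define the intervals of integers
\[
I_i(v)=[f_{L+2+i}(v),\,f_{L-i}(v)],\qquad 0\le i\le L.
\]
They grow with $i$. For adjacent $u$ and $v$, we have $I_i(u)\subseteq I_{i+1}(v)$ for $i<L$, and $f_{L+1}(u)\in I_0(u)\cap I_0(v)$. Hence the minimum ranks $g_i(v)$ of the intervals $I_i(v)$ form a staircase of height $W'$ and length $L$. Take a $p$-rounding of $g$, with values $\mu(v)$.

Call an integer \EMPH{marked for $v$} if its rank is at most $\mu(v)$. Since $g_L(v)\le\mu(v)$, the interval $I_L(v)$ contains a marked integer. We distinguish three types of vertices.
\begin{enumerate}
\item If $I_0(v)$ contains a marked integer, then $g_0(v)=\mu(v)$, because $\mu(v)\le g_0(v)$. Let $\theta(v)$ be the element of minimum rank in $I_0(v)$.
\item Otherwise, if $I_L(v)$ contains a marked integer above $I_0(v)$, let $\theta(v)$ be the smallest one.
\item Otherwise, let $\theta(v)$ be the largest marked integer below $I_0(v)$.
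\end{enumerate}
In each case $\theta(v)\in I_L(v)=[f_{2L+2}(v),f_0(v)]$. Add the type to the color.

Adjacent vertices $u,v$ of the same color now have the same type and the same marked integers, and $I=I_0(u)\cup I_0(v)$ is an interval. For the first type, both choose the unique element of minimum rank in $I$. For the other two types, $I$ contains no marked integer, and both choose the nearest marked integer on the same side of $I$. This proves the claim.

After $c$ reductions the height is $W_c=O(\log^{(c)}W)$. Starting from the direct roundings of height $W_c$, we conclude that both $(2\cdot3^c,\,2^c(W_c+2))$ and $(3^cW_c,\,2^{c+1})$ round height $W$.
\end{proof}

The next lemma allows large adhesion sets, provided that they consist of a few small pieces. We will need this for the vortices.

\begin{lemma}[Localization]\label{lem:local}
Let $r>0$, and let $G$ have a tree decomposition in which every adhesion set is a union of at most $a$ sets of diameter at most $r$ in $\delta_G$. Suppose that $(p,L)$ rounds height $a+2$, where $L\ge4$. Then $G$ has a $9p$-coloring such that every $r$-component lies within distance $(2L+4)r$ of a single bag.
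\end{lemma}

\begin{proof}
Root the decomposition tree $T$. For a vertex $v$ of $G$, let $t(v)$ be the highest node whose bag contains $v$, and let $E(v)$ be the set of tree edges between $t(v)$ and the root. Since $A_e$ separates the bags below $e$ from the other bags, we have the following.
\begin{enumerate}
\item[(S1)] If $x$ lies in a bag below $e$, and $e'$ is above $e$, then every path from $x$ to $A_{e'}$ meets $A_e$. In particular, $\delta(x,A_e)\le\delta(x,A_{e'})$.
\item[(S2)] If $u$ and $v$ are $r$-close, $e\in E(v)$, and $\delta(v,A_e)>r$, then $e\in E(u)$. Indeed, a shortest path from $v$ to $u$ avoids $A_e$.
\end{enumerate}

\paragraph{Levels.} We assign a positive integer \EMPH{level} to each edge of $T$, from the root down. For an edge $e$ and $j\ge0$, let $N_j(e)$ be the adhesion set of the lowest edge strictly above $e$ whose level is at most $j$. If there is no such edge, let $N_j(e)=\emptyset$. The level of $e$ is the least $j\ge1$ for which no $x\in A_e$ satisfies
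\begin{equation}\label{eq:level}
\delta(x,N_j(e))\le r\qquad\text{and}\qquad\delta(x,N_{j-1}(e))>2r.
\end{equation}

Every level is at most $a+1$. Otherwise, for each $j\in[a+1]$ there is a vertex $x_j\in A_e$ satisfying~\eqref{eq:level}. For $i<j$, property (S1) gives $\delta(x_j,N_i(e))\ge\delta(x_j,N_{j-1}(e))>2r$, whereas $\delta(x_i,N_i(e))\le r$. So these $a+1$ vertices are at pairwise distance greater than $r$, which contradicts the assumption on $A_e$.

Edges of equal level are well spaced, unless an edge of smaller level is nearby:
\begin{enumerate}
\item[(S3)] Let $e,e'\in E(v)$ both have level $j$, with $e'$ above $e$ and $\delta(v,A_{e'})\le\delta(v,A_e)+r<\infty$. Then some edge $e''$ above $e$ has level less than $j$ and satisfies $\delta(v,A_{e''})\le\delta(v,A_e)+3r$.
\end{enumerate}
To prove this, take a shortest path from $v$ to $A_{e'}$. By (S1) it meets $A_e$ in a vertex $x$. We have $\delta(x,A_{e'})\le r$ and $\delta(v,x)\le\delta(v,A_e)+r$. The edge that defines $N_j(e)$ is $e'$ or lies between $e$ and $e'$, so $\delta(x,N_j(e))\le r$ by (S1). As $e$ has level $j$, condition~\eqref{eq:level} fails for $x$. Therefore $\delta(x,N_{j-1}(e))\le2r$, and we let $e''$ be the edge that defines $N_{j-1}(e)$.

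\paragraph{Windows.} Put $M=L+3$. For $i\ge1$, define
\[
J_i(v)=\{e\in E(v):(M-i)r<\delta(v,A_e)\le(M+i)r\}.
\]
By (S1), the distance $\delta(v,A_e)$ does not decrease as $e$ moves up $E(v)$, so each $J_i(v)$ consists of consecutive edges of $E(v)$. By (S2) and the triangle inequality, $r$-close vertices satisfy
\begin{equation}\label{eq:window}
J_i(u)\subseteq J_{i+1}(v)\qquad\text{for }1\le i\le L+1.
\end{equation}

Let $\tau(v)$ be the node on the path from $t(v)$ to the root that separates the edges with $\delta(v,A_e)\le Mr$ from those with $\delta(v,A_e)>Mr$. Its bag is within distance $Mr$ of $v$. We claim:
\begin{enumerate}
\item[(S4)] If $u$ and $v$ are $r$-close, then $\tau(u)$ and $\tau(v)$ both lie on the path from $t(u)$ to the root, and every edge between them belongs to $J_1(u)\cap J_1(v)$.
\end{enumerate}
The first assertion holds because all edges above $\tau(v)$ belong to $E(u)$, by (S2). For the second, assume by symmetry that $\tau(u)$ is above $\tau(v)$. An edge $e$ between them lies in $E(u)\cap E(v)$ and satisfies $\delta(u,A_e)\le Mr<\delta(v,A_e)$. These two distances differ by at most $r$, which proves (S4).

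For $0\le i\le L$, let $g_i(v)$ be the minimum level in $J_{i+1}(v)$, or $a+2$ if this set is empty. By~\eqref{eq:window}, $g$ is a staircase of height $a+2$ on the graph that joins $r$-close vertices. Fix a $p$-rounding of $g$, with values $\theta(v)$.

\paragraph{The coloring.} We give each vertex $v$ one of nine types, and a node $\sigma(v)$ whose bag is within distance $(M+L+1)r=(2L+4)r$ of $v$. The final color of $v$ consists of its type and its color in the rounding. It suffices to show that $\sigma(u)=\sigma(v)$ whenever $u$ and $v$ are $r$-close and have the same final color. In each case below, $u$ denotes such a neighbor of $v$, so $\theta(u)=\theta(v)$.

\medskip
\noindent\emph{Case 1: $g_0(v)=g_L(v)=a+2$ (one type).} Let $\sigma(v)=\tau(v)$. Since $J_1(v)$ is empty, (S4) gives $\tau(u)=\tau(v)$.

\medskip
\noindent\emph{Case 2: $g_0(v)=g_L(v)=j\le a+1$ (four types).} Here $\theta(v)=j$. Choose an edge $e(v)\in J_1(v)$ of level $j$, and let $\sigma(v)$ be its upper end. The type of $v$ records the number of level-$j$ edges above $e(v)$, modulo $4$.

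As $L\ge4$, the window $J_5(v)$ has no edge of level less than $j$. By (S3), any two level-$j$ edges of $J_2(v)$ are therefore at distances from $v$ that differ by more than $r$. So $J_2(v)$ contains at most four level-$j$ edges. They are consecutive among the level-$j$ edges of $E(v)$, so their residues are distinct. By~\eqref{eq:window}, both $e(u)$ and $e(v)$ are among them. Hence $e(u)=e(v)$.

\medskip
\noindent\emph{Case 3: $g_0(v)>g_L(v)$ (four types).} Let $\theta'=\theta(v)$ if $\theta(v)<g_0(v)$, and let $\theta'=\theta(v)-1$ otherwise. Then $g_L(v)\le\theta'<g_0(v)$. Call a tree edge \EMPH{marked} if its level is at most $\theta'$. The window $J_1(v)$ has no marked edge, while $J_{L+1}(v)$ has one.

If $J_{L+1}(v)$ has a marked edge above $\tau(v)$, let $e(v)$ be the lowest marked edge above $\tau(v)$. Otherwise, let $e(v)$ be the highest marked edge of $E(v)$ below $\tau(v)$. Either way $e(v)\in J_{L+1}(v)$, and we let $\sigma(v)$ be its upper end. The type of $v$ records whether $\theta'=\theta(v)$, and whether $e(v)$ is above or below $\tau(v)$.

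The vertices $u$ and $v$ have the same marked edges. By (S4), no marked edge lies between $\tau(u)$ and $\tau(v)$. If both choose an edge above, it follows that $e(u)=e(v)$. Suppose that both choose an edge below. By~\eqref{eq:window}, $e(u)$ belongs to $E(v)$. It is below $\tau(u)$ and not between $\tau(u)$ and $\tau(v)$, so it is below $\tau(v)$. Thus $e(v)$ is at least as high as $e(u)$, and by symmetry they are equal.
\end{proof}

For graphs of treewidth $w$, Lemmas~\ref{lem:round} and~\ref{lem:local} already prove Theorem~\ref{thm:main}, with $w+1$ balls per component and without the structure theorem.

\section{Reduction to Few Points}

To prove Theorem~\ref{thm:main}, it remains to color a single torso. We treat the apices, the vortices, the genus, and the planar remainder in turn, each with its own colors.

\begin{lemma}[Almost-Embeddable Graphs]\label{lem:torso}
For every $q\ge1$, there is $w=O(q^2)$ with the following property. If $(p,L)$ rounds height $w+2$ and $L\ge4$, then every edge-weighted $q$-almost-embeddable graph $H$ is $(9p+6,\,w,\,O(L))$-reducible.
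\end{lemma}

\begin{proof}
We will take $w\ge2q$. Fix $r>0$. Let $H'=H-A$, and let $U$ be the set of all vertices of the vortices. In each component of $H_0$, choose a root and apply (F2) to a shortest-path tree. Let $Z$ be the set of vertices on the resulting paths, so that $H_0-Z$ is planar. Partition $V(H)$ into
\begin{align*}
V_1&=\{v:\delta_H(v,A)\le r\},&
V_2&=\{v\notin V_1:\delta_{H'}(v,U)\le r\},\\
V_3&=\{v\notin V_1\cup V_2:\delta_{H_0}(v,Z)\le r\},&
V_4&=V(H)\setminus(V_1\cup V_2\cup V_3).
\end{align*}
A path of length at most $r$ that starts outside $V_1$ avoids $A$. If it also starts outside $V_2$, then it avoids $U$ and lies in $H_0$. If it starts in $V_4$, then it lies in $H_0-Z$. Thus two vertices of $V_2$, of $V_3$, or of $V_4$ that are $r$-close in $H$ are also $r$-close in $H'$, $H_0$, or $H_0-Z$, respectively. A ball in a subgraph is contained in the corresponding ball of $H$. We may therefore color each $V_i$ in its own subgraph, using disjoint sets of colors.

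\paragraph{Apices.} Give $V_1$ one color. This whole set is $(q,r)$-centered.

\paragraph{Vortices.} Assume that $U\ne\emptyset$, and let $F$ be the subgraph of $H'$ induced by the vertices within distance $2r$ of $U$. Two $r$-close vertices of $V_2$ remain $r$-close in $F$. Take a shortest-path forest of $F$ rooted at $U$. Each of its trees contains exactly one vertex of $U$, has radius at most $2r$, and uses only edges of $H_0$. Contract each tree into its root. The resulting graph $F^*$ consists of the original vortices and an embedded graph $F_0^*$, all of whose vertices lie on the boundaries of the discs.

A standard argument (see, for example, \cite{DH08}) bounds the treewidth of $F^*$. In each disc, add to $F_0^*$ the edges $x_jx_{j+1}$ and a new vertex adjacent to all the $x_j$. Then add one more vertex, adjacent to these at most $q$ new vertices. Adding an edge raises the Euler genus by at most two, so we obtain a graph of Euler genus at most $3q$ and unweighted radius at most $2$. By (F3), it has a tree decomposition of width $O(q)$.

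In every bag, delete the new vertices and replace each $x_j$ by $Y_j$. For a vortex vertex $y$, the vertices $x_j$ with $y\in Y_j$ form a path, so the bags containing $y$ form a subtree. Every edge of $F^*$ lies in some bag. We thus have a tree decomposition of $F^*$ whose bags have at most $w=O(q^2)$ vertices.

Undoing the contractions gives a tree decomposition of $F$ in which every bag and every adhesion set is a union of at most $w$ trees of radius at most $2r$. Apply Lemma~\ref{lem:local} to $F$ at scale $4r$. This gives a $9p$-coloring in which every $r$-component lies within distance $4(2L+4)r$ of a bag. Each such component is $(w,(8L+18)r)$-centered.

\paragraph{Genus.} Color $v\in V_3$ by the parity of $\lfloor\delta_{H_0}(z,v)/r\rfloor$, where $z$ is the root of the component of $H_0$ containing $v$. This integer changes by at most one between $r$-close vertices, so it takes a single value $i$ on each $r$-component. Every vertex of the component is within distance $r$ of a vertex of $Z$ whose distance from $z$ lies in $[(i-1)r,(i+2)r]$. On each of the at most $2q$ shortest paths, such vertices are pairwise within distance $3r$. The component is therefore $(2q,4r)$-centered.

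\paragraph{The planar remainder.} By (F1), three colors suffice for $V_4$, with $(1,O(r))$-centered components. In total we have used $1+9p+2+3$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ and the tree decomposition from Theorem~\ref{thm:gsw}, and take $w=h^{O(1)}$ from Lemma~\ref{lem:torso}. Let $(p_0,L_0)$ round height $w+2$, with $L_0\ge4$. Each adhesion set is a union of at most $q\le w$ single vertices. By Lemma~\ref{lem:local}, $G$ has a $9p_0$-coloring whose $r$-components each lie within distance $(2L_0+4)r$ of a bag.

The restriction of $\delta_G$ to a bag is the metric of its torso, which is $(9p_0+6,w,O(L_0))$-reducible by Lemma~\ref{lem:torso}. Lemma~\ref{lem:pull} now shows that $G$ is $(O(p_0^2),w,O(L_0^2))$-reducible. Finally, choose $(p_0,L_0)$ by Lemma~\ref{lem:round} with $c+1$ in place of $c$. Since $(\log^{(c+1)}(w+2))^2=O(\lambda)$, its two choices give the two claimed bounds.
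\end{proof}

\section{Tree Cover Construction}\label{sec:trees}

We first apply ball growing to the centers supplied by Theorem~\ref{thm:main}, and then turn the resulting colorings into trees. The first lemma is classical~\cite{AP90,LS93}. We include a proof of the form that we need.

\begin{lemma}[Small Metrics]\label{lem:small}
A metric with at most $m$ points is $(k,1,O(km^{2/k}))$-reducible for every integer $k\ge1$. It is also $(O(tm^{2/t}),1,t)$-reducible for every $t\ge1$.
\end{lemma}

\begin{proof}
Fix $r>0$ and $\gamma>1$. We use one new color per round. At the start of a round, let $S$ be the set of uncolored points. While $S$ is nonempty, pick $x\in S$ and the least integer $j\ge0$ such that
\[
|\ball[x,(j+1)r]\cap S|\le\gamma\,|\ball[x,jr]\cap S|.
\]
Then $j\le\log_\gamma m$. Color $\ball[x,jr]\cap S$, and remove $\ball[x,(j+1)r]$ from $S$.

Sets colored in the same round are at distance greater than $r$ from one another. Hence every $r$-component is $(1,r\log_\gamma m)$-centered. Each round colors at least a $1/\gamma$ fraction of the uncolored points, so $k$ rounds suffice whenever $m(1-1/\gamma)^k<1$.

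For the first claim, choose $1-1/\gamma=(2m)^{-1/k}$. Then $\ln\gamma\ge(2m)^{-1/k}$, and $\ln m\le km^{1/k}$ gives $\log_\gamma m=O(km^{2/k})$. For the second, choose $\gamma=(2m)^{1/t}$. Then $\log_\gamma m\le t$, and $\lceil\gamma\ln(2m)\rceil=O(tm^{2/t})$ rounds suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Apply Lemma~\ref{lem:pull} to the coloring of Theorem~\ref{thm:main}, letting $Y_C$ be the set of $m=h^{O(1)}$ centers of the component $C$. For (a), use $p=O(1)$ and $L=O(\lambda)$. Put $k_0=p$, and color each $Y_C$ with $\lfloor k/p\rfloor$ colors by the first part of Lemma~\ref{lem:small}. For (b), use $p=O(\lambda)$ and $L=O(1)$. Apply the second part of Lemma~\ref{lem:small} with a parameter $t'=O(t)$ for which $m^{2/t'}\le h^{1/t}$.
\end{proof}

The first assertion of the next lemma is the main construction of~\cite{LPTT26}. The second follows from it by the usual shifting of scales.

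\begin{lemma}[Colorings Give Tree Covers]\label{lem:trees}
Let $\beta\ge1$. A finite $(k,\beta)$-colorable metric has a tree cover with $k$ trees and stretch $O(\beta^2)$. It also has one with $O(k\log(2\beta))$ trees and stretch $O(\beta)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least power of two that is at least $3\beta+4$. Let $r_0>0$ be at most the minimum distance, and put $r_i=r_0\mu^i$ and $\Delta_i=(3\beta+4)r_i$. For each $i\ge1$, fix a $k$-coloring whose $3r_i$-components have diameter at most $3\beta r_i$.

For each color $j$, we build nested partitions whose level-$i$ clusters have diameter at most $\Delta_i$. Level $0$ consists of singletons. At level $i$, for each $3r_i$-component $C$ of color $j$, merge all level-$(i-1)$ clusters within distance $r_i$ of $C$. Keep the other clusters unchanged. A level-$(i-1)$ cluster has diameter at most $\Delta_{i-1}\le r_i$, so it is within distance $r_i$ of at most one such component. The merged cluster has diameter at most $3\beta r_i+4r_i=\Delta_i$. At the first level $i\ge1$ for which $r_i$ is at least the diameter of the metric, put all points in one cluster and stop.

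Turn this hierarchy into a tree, with the leaves at height $0$ and the level-$i$ clusters at height $\Delta_i/2$ for $i\ge1$. Two points that first share a cluster at level $i$ have tree distance $\Delta_i$, so no distance is shortened. If $\delta(u,v)\le r_i$ and $u$ has color $j$ at level $i$, then $u$ and $v$ share a level-$i$ cluster in the $j$-th tree. The least such $i\ge1$ satisfies $r_i\le\mu\,\delta(u,v)$, which gives stretch $\mu(3\beta+4)$.

For the second assertion, repeat the construction with $r_0/2^s$ in place of $r_0$, for $0\le s<\log_2\mu$. Every pair then has a scale $r_i$ with $i\ge1$ and $\delta(u,v)\le r_i\le2\delta(u,v)$ in one of these copies. The stretch is at most $2(3\beta+4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
For (a), apply the first assertion of Lemma~\ref{lem:trees} to Theorem~\ref{thm:color}(a), with $c+1$ in place of $c$. For (b), apply the second assertion to Theorem~\ref{thm:color}(b).
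\end{proof}

\paragraph{Optimality of the exponents.} The lower bounds are classical and use fewer than $h$ points.

For Theorem~\ref{thm:color}(a), take $[n]^k$ with the $\ell_\infty$ metric, where $n=\lfloor(h-1)^{1/k}\rfloor$. By the Hex theorem~\cite{Gal79}, every $k$-coloring has a $1$-component of diameter $n-1$. So $(k,\beta)$-colorability requires $\beta\ge n-1$.

For Theorem~\ref{thm:color}(b), take an unweighted graph on fewer than $h$ vertices with girth greater than $2t+1$ and chromatic number $h^{\Omega(1/t)}$~\cite{Erd59}. Every ball of radius $t$ induces a tree. If all $1$-components have diameter at most $t$, then every color class induces a forest. The number of colors is then at least half the chromatic number.

Finally, $k$ trees require stretch $\Omega(\log_kn)$ on some $n$-point metrics~\cite{BFN22}. With $n=h-1$, this shows that the exponent in Theorem~\ref{thm:trees}(b) is optimal up to a constant factor.

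\section*{AI Disclosure}

This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}
\small

\bibitem{AP90} B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{FOCS}, 1990.

\bibitem{BFN22} Y.~Bartal, O.~N.~Fandina, and O.~Neiman. Covering metric spaces by few trees. \emph{J. Comput. Syst. Sci.}, 130, 2022.

\bibitem{BBE+24} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot, and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. \emph{J. Eur. Math. Soc.}, 26, 2024.

\bibitem{CHTX26} Y.~Chen, S.~Huang, Z.~Tan, and H.~Xu. Improved lower bounds on tree covers. arXiv:2607.27264, 2026.

\bibitem{CTX26} Y.~Chen, Z.~Tan, and H.~Xu. Lower bounds on tree covers. arXiv:2508.10376, 2025.

\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. and Control}, 70, 1986.

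\bibitem{CF25} J.~Conroy and A.~Filtser. How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs. In \emph{STOC}, 2025. arXiv:2504.00278.

\bibitem{DH08} E.~D.~Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica}, 28, 2008.

\bibitem{Dis26} M.~Distel. Proper minor-closed classes of graphs have Assouad--Nagata dimension 2. arXiv preprint, 2023.

\bibitem{DJM+20} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R.~Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67, 2020.

\bibitem{DMW17} V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B}, 127, 2017.

\bibitem{Epp00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica}, 27, 2000.

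\bibitem{Epp03} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{SODA}, 2003.

\bibitem{Erd59} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11, 1959.

\bibitem{Fil24} A.~Filtser. On sparse covers of minor free graphs, low dimensional metric embeddings, and other applications. arXiv:2401.14060, 2024.

\bibitem{FFI+24} A.~Filtser, T.~Friedrich, D.~Issac, N.~Kumar, H.~Le, N.~Mallek, and Z.~Zeif. Optimal padded decomposition for bounded treewidth graphs. arXiv:2407.12230, 2024.

\bibitem{Gal79} D.~Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly}, 86, 1979.

\bibitem{GSW25} M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. In \emph{FOCS}, 2025. arXiv:2504.02532.

\bibitem{JLN+05} L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. In \emph{STOC}, 2005.

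\bibitem{JL22} M.~J{\o}rgensen and U.~Lang. Geodesic spaces of low Nagata dimension. \emph{Ann. Fenn. Math.}, 47, 2022.

\bibitem{KLMN05} R.~Krauthgamer, J.~R.~Lee, M.~Mendel, and A.~Naor. Measured descent: a new embedding method for finite metrics. \emph{Geom. Funct. Anal.}, 15, 2005.

\bibitem{LPTT26} H.~Le, H.~Pham, C.~Than, and T.~Tran. Three trees suffice for a constant stretch in minor-free graphs. arXiv:2608.13508, 2026.

\bibitem{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13, 1993.

\bibitem{Liu25} C.-H.~Liu. Assouad--Nagata dimension of minor-closed metrics. \emph{Proc. Lond. Math. Soc.}, 2025.

\bibitem{MN07} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9, 2007.

\bibitem{PPT26} A.~Petruschka, N.~Petruschka, and E.~Tzalik. Almost tight bounds for tree covers. arXiv:2611.36129, 2026.

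\end{thebibliography}

\end{document}
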